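\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\homega}{\hat{\omega}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title[Best and uniform rational approximation]
{Joint spectrum of the exponents\\ of best and uniform rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give four conditions satisfied by the $2n$ ordinary and uniform
exponents of rational approximation to points in $\bR^{n+1}$, and show
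that they describe the joint spectrum of these exponents once $\omega_0$
reaches an explicit bound depending on the uniform ones. For minimal
uniform exponents the bound is no restriction, and we recover a theorem
of D.~Roy. We deduce the exact joint spectrum of the $n$ uniform
exponents and of the $n-1$ ratios $(1+\omega_0)/(1+\omega_j)$. We also
extend the inequalities of A.~Marnat and N.~Moshchevitin to optimal
lower bounds for all the ordinary exponents.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of Schmidt \cite{Sc1967}, Laurent \cite{La2009b}
attached to each point of $\bR^{n+1}$ a family of $n$ ordinary
exponents, which measure its approximation by rational subspaces of
dimensions $1,\dots,n$. They are related by the going-up and going-down
inequalities. Roy \cite{R2016} proved that every solution of these
inequalities comes from a point whose $n$ uniform exponents are as
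small as possible.

Much less is known when the uniform exponents are allowed to vary. The
spectrum of all $2n$ exponents was found by Laurent \cite{La2009} for
$n=2$. The case $n\ge3$ is stated as an open problem in \cite{R2016}
and again in \cite{RR2025}. Inequalities involving uniform exponents
are due to Bugeaud and Laurent \cite{BL2010}, German \cite{Ge2012}, and
Schmidt and Summerer \cite{SS2013}. Marnat determined the spectrum of
the two classical uniform exponents \cite{Ma2018a} and proved that the
$2n$ exponents are algebraically independent for $n\ge3$
\cite{Ma2018b}. Marnat and Moshchevitin \cite{MM2020} determined the
spectrum of each classical ordinary exponent paired with its uniform
counterpart. For the intermediate pairs, Rivard-Cooke and Roy
\cite{RR2025} found that the least possible value of the ordinary
exponent already behaves in a complicated way when $n=4$.

Here we show that, for each $n$ and each choice of the uniform
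exponents compatible with finite ordinary exponents, such complications
are confined to a bounded range of the first ordinary exponent. Beyond
that range, we describe the spectrum of the $2n$ exponents completely.
The range is empty in the case treated by Roy. Inside it, we do not
determine the spectrum, but we prove further optimal inequalities.

Section \ref{sec:results} contains the statements. In Section
\ref{sec:link}, we obtain the necessary conditions from parametric
geometry of numbers. Section \ref{sec:gen} presents the pieces from
which two families of generalized systems are assembled in Section
\ref{sec:fam}. The main theorem and its corollaries follow in Section
\ref{sec:proof}, and the further inequalities in Section
\ref{sec:lower}.

\section{Notation and main results}
\label{sec:results}

Throughout, $n\ge2$ and $N=n+1$. The height $H(S)$ of a subspace $S$ of
$\bR^N$ defined over $\bQ$ is the covolume of $S\cap\bZ^N$ in $S$. For
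$\uu\ne0$, let $\mathrm{dist}(\uu,S)$ be the sine of the angle between
$\uu$ and $S$.

\begin{definition}
For $0\le j\le n-1$, the exponent $\omega_j(\uu)$ (resp.\
$\homega_j(\uu)$) is the supremum of the numbers $\omega$ such that
\[
 H(S)\le Q \et H(S)\,\mathrm{dist}(\uu,S)\le Q^{-\omega}
\]
has a solution $S$ of dimension $j+1$, defined over $\bQ$, for an
unbounded set of $Q\ge1$ (resp.\ for each large enough $Q$). The
\emph{spectrum} of a family of exponents is the set of its values at
the points $\uu$ with $\bQ$-linearly independent coordinates.
\end{definition}

To a tuple
$\Omega=(\omega_0,\dots,\omega_{n-1},\homega_0,\dots,\homega_{n-1})$ in
$[0,\infty]^{2n}$ we attach the numbers
\[
 \alpha_j=\frac1{1+\omega_{n-j}} \et \beta_j=\frac1{1+\homega_{n-j}}
 \qquad(1\le j\le n).
\]
For the exponents of a point, we have $\alpha_j\le\beta_j\le j/N$ by
\cite[Theorem 13]{Sc1967}. We call the uniform exponents \emph{minimal}
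if $\beta_j=j/N$ for each $j$.

Let $\cC_m$ be the cone of points $x\in\bR^m$ with
$0\le x_1\le\dots\le x_m$. For such a point, we write
$S_j(x)=x_1+\dots+x_j$ and $|x|=S_m(x)$. The uniform part of $\Omega$
defines a convex polyhedral cone and $n$ of its faces:
\begin{align*}
 U&=\{v\in\cC_n\,;\ S_j(v)\le\beta_j(|v|+v_j)\ \text{ for } j=1,\dots,n\},\\
 F_j&=\{v\in U\,;\ S_j(v)=\beta_j(|v|+v_j)\}\qquad(1\le j\le n).
\end{align*}
We denote by $R$ the least real number such that each $F_j$ contains a
point $v$ with $0<v_n\le Rv_1$, and put $R=\infty$ if there is none.
Thus $R\ge1$ depends only on $\homega_0,\dots,\homega_{n-1}$. Consider
the following conditions.
\begin{itemize}
\item[(C1)] We have $\alpha_n\le n/N$ and, for $1\le j<n$,
\[
 \frac{\alpha_j}{j}\le\frac{\alpha_{j+1}}{j+1}\et
 \frac{1-\alpha_j}{N-j}\le\frac{1-\alpha_{j+1}}{n-j}.
\]
\item[(C2)] None of the faces $F_1,\dots,F_n$ is reduced to $\{0\}$.
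\item[(C3)] Some $v\in U$ has $|v|=\alpha_n$ and $S_j(v)\ge\alpha_j$
for $1\le j<n$.
\item[(C4)] Some $v\in U$ has $|v|=1-\alpha_1$ and
$S_j(v)\ge\alpha_{j+1}-\alpha_1$ for $1\le j<n$.
\end{itemize}
Condition (C1) consists of $\omega_0\ge1/n$ and of the inequalities of
Schmidt and Laurent, written as in \cite[\S6]{R2016}. Each of the
others asks that finite systems of linear inequalities be solvable. For
fixed uniform exponents, the four conditions define a convex polytope
in the variables $\alpha_1,\dots,\alpha_n$.

\begin{theorem}
\label{thm:main}
Let $\Omega\in[0,\infty]^{2n}$.
\begin{itemize}
\item[(i)] If $\Omega$ is in the spectrum of the $2n$ exponents, then
it satisfies {\rm(C1)--(C4)} and $R\le\omega_{n-1}$.
\item[(ii)] Conversely, $\Omega$ is in that spectrum if it satisfies
{\rm(C1)--(C4)}, $R<\infty$ and
\begin{equation}
\label{eq:range}
 \omega_0\ge\frac1n+4(n+1)^4(R-1).
\end{equation}
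\item[(iii)] For each $n\ge3$ and each value of $R$ in $(1,\infty)$,
assertion {\rm(ii)} becomes false if $4(n+1)^4$ is replaced by $1/n$.
\end{itemize}
\end{theorem}

When the uniform exponents are minimal, the constant vectors of $\cC_n$
lie in every $F_j$. Then $R=1$, and (C1) implies (C2)--(C4) and
\eqref{eq:range}. So this case of (ii) is exactly the main theorem of
\cite{R2016}. For $n=2$, condition (C2) gives Jarn\'{\i}k's identity,
while (C3) and (C4) give the two inequalities of \cite{La2009}.

Part (iii) shows that \eqref{eq:range} has the right order in $R-1$,
both near $R=1$ and at infinity. The restriction disappears if we
prescribe $2n-1$ of the $2n$ parameters.

\begin{corollary}
\label{cor:ratios}
Let $\homega_0,\dots,\homega_{n-1}\ge0$ and $\tau_1,\dots,\tau_n>0$,
with $\tau_n=1$. There is a point $\uu$ with finite exponents such that
\[
 \homega_{n-j}(\uu)=\homega_{n-j}\et
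 \frac{1+\omega_0(\uu)}{1+\omega_{n-j}(\uu)}=\tau_j\qquad(1\le j\le n)
\]
if and only if $R<\infty$, the sequence $\tau_j/j$ is non-decreasing,
and some $v\in U$ has $|v|=1$ and $S_j(v)\ge\tau_j$ for each $j$. In
that case, $\omega_0(\uu)$ can be given any large enough value.
\end{corollary}

If we keep only the two classical uniform exponents, the vectors $v$
are easily eliminated.

\begin{corollary}
\label{cor:classical}
Let $n\ge3$. For a tuple
$(\omega_0,\dots,\omega_{n-1},\homega_0,\homega_{n-1})$ with
$0<\homega_{n-1}<\infty$, put
\[
 \sigma_j=\frac{n-1-j}{(n-2)\,\homega_{n-1}}+\frac{(j-1)(1-\homega_0)}{n-2}
 \qquad(1\le j<n).
\]
If the tuple is in the spectrum of these $n+2$ exponents, then it
satisfies {\rm(C1)},
\begin{gather}
\label{eq:German}
 \frac{\homega_{n-1}-1}{(n-1)\homega_{n-1}}\le\homega_0
 \le1-\frac{n-1}{\homega_{n-1}},\\
\label{eq:mixed}
 \frac{1+\omega_0}{1+\omega_{n-j}}\le\sigma_j\et
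 \frac{1+1/\omega_{n-1}}{1+1/\omega_{n-1-j}}\ge1-\sigma_j
 \qquad(1\le j<n).
\end{gather}
The converse holds when
$\omega_0\ge1/n+4(n+1)^4(\homega_0\homega_{n-1}-1)$.
\end{corollary}

The inequalities \eqref{eq:German} are those of German \cite{Ge2012}.
The four inequalities \eqref{eq:mixed} with $j=1$ or $j=n-1$ are due to
Bugeaud and Laurent \cite{BL2010} and to Schmidt and Summerer
\cite{SS2013}; see also the survey \cite{Ge2022}.

We can also tell when the minimal uniform exponents of \cite{R2016} are
the only possible ones.

\begin{corollary}
\label{cor:singular}
A solution $(\omega_0,\dots,\omega_{n-1})$ of {\rm(C1)} comes from a
point with $\bQ$-linearly independent coordinates and non-minimal
uniform exponents if and only if
\begin{itemize}
\item[(a)] $\alpha_{n-1}/(n-1)<\alpha_n/n$ or $\alpha_n=0$, and
\item[(b)] $(1-\alpha_1)/n<(1-\alpha_2)/(n-1)$.
\end{itemize}
\end{corollary}

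Our last result concerns the smallest values of the ordinary exponents.
We set $\alpha_0=0$ and $\alpha_N=1$.

\begin{theorem}
\label{thm:lower}
Let $\Omega$ be in the spectrum of the $2n$ exponents.
\begin{itemize}
\item[(i)] Suppose that $\omega_{n-1}<\infty$ and put
$\rho=\omega_{n-1}/\homega_{n-1}$. Then
\begin{equation}
\label{eq:lower1}
 \alpha_{j+1}\le\alpha_1(1+\rho+\dots+\rho^j)\qquad(1\le j\le n).
\end{equation}
There is $c\in[\rho,\rho^n]$ such that the point $x\in\cC_N$ given by
$x_i=\min\{\rho^{i-1},c\}$ has $|x|=1+\omega_{n-1}$.
\item[(ii)] Suppose that $\omega_0<\infty$ and put
$\theta=\homega_0/\omega_0$. Then
\begin{equation}
\label{eq:lower2}
 1-\alpha_{n-j}\ge(1-\alpha_n)(1+\theta+\dots+\theta^j)\qquad(1\le j\le n).
\end{equation}
There is $c\in[\theta^n,\theta]$ such that the point $x\in\cC_N$ given
by $x_i=\max\{\theta^{N-i},c\}$ has $|x|=1+1/\omega_0$.
\end{itemize}
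Among the tuples of the spectrum with the same pair
$(\homega_{n-1},\omega_{n-1})$ in case {\rm(i)}, or the same pair
$(\homega_0,\omega_0)$ in case {\rm(ii)}, the least value of
$\omega_{n-j}$ is $|x|/S_j(x)-1$. A single tuple attains it for all
$j=1,\dots,n$.
\end{theorem}

For $j=n$, the inequalities \eqref{eq:lower1} and \eqref{eq:lower2} are
those of Marnat and Moshchevitin \cite{MM2020}.

\section{Link with parametric geometry of numbers}
\label{sec:link}

An \emph{$N$-system} on $[q_0,\infty)$ is a continuous piecewise linear
map $\uP=(P_1,\dots,P_N)$ with values in $\cC_N$ and with $|\uP(q)|=q$,
which has the following two properties. On each maximal interval of
linearity, called a \emph{piece}, one component $P_k$ has slope $1$ and
the others are constant; we call $k$ the \emph{index} of the piece. If
a piece of index $k$ is followed at $q$ by a piece of index $l>k$, then
$P_k(q)=\dots=P_l(q)$. The wider class of \emph{generalized
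$N$-systems} is recalled in Section \ref{sec:gen}. A system is
\emph{proper} if $P_1$ is unbounded.

We use the following outcome of the theory of Schmidt and Summerer
\cite{SS2013} and Roy \cite{R2015}. Its first assertion follows from
\cite[Proposition 3.1, Theorem 4.2 and Corollary 4.7]{R2016} and its
second from \cite[Corollary 8.5]{R2017}; see also \cite[\S3]{RR2025}.

\begin{theorem}[Roy]
\label{thm:Roy}
A tuple $\Omega$ is in the spectrum if and only if some proper
$N$-system $\uP$ satisfies
\begin{equation}
\label{eq:limits}
 \alpha_j=\liminf_{q\to\infty}\frac{S_j(\uP(q))}q\et
 \beta_j=\limsup_{q\to\infty}\frac{S_j(\uP(q))}q\qquad(1\le j\le n),
\end{equation}
and the same holds with proper generalized $N$-systems. The spectrum is
closed in $[0,\infty]^{2n}$.
\end{theorem}

Fix a proper $N$-system $\uP$ satisfying \eqref{eq:limits}. For
$1\le j\le n$, a \emph{$j$-ascent} is a point where the index passes
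from a value $\le j$ to a value $>j$, and a \emph{$j$-descent} is a
point where the reverse happens. There are arbitrarily large points of
both kinds, since $P_1$ and $P_N$ are unbounded. The ratio
$S_j(\uP(q))/q$ increases on the pieces of index $\le j$ and decreases
on the others. So $\beta_j$ is its limit along some sequence of
$j$-ascents, and $\alpha_j$ is its limit along some sequence of
$j$-descents.

The \emph{resting vector} of a piece is the point of $\cC_n$ formed by
its $n$ constant components. For non-zero $v\in\cC_n$, we put
\[
 \phi_j(v)=\frac{S_j(v)}{|v|+v_j}
 =\frac{v_1+\dots+v_j}{(v_1+\dots+v_j)+(v_j+\dots+v_n)}.
\]

\begin{proposition}
\label{prop:rest}
The resting vectors $r^{(1)},r^{(2)},\dots$ of the successive pieces
are coordinatewise non-decreasing, and
\[
 \beta_j=\limsup_{m\to\infty}\phi_j(r^{(m)})\qquad(1\le j\le n).
\]
\end{proposition}

\begin{proof}
When the index increases, the resting vector does not change. When it
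decreases, a coordinate of lower rank is removed from the same point of
$\cC_N$, so no coordinate of the resting vector decreases.

At a $j$-ascent $q$, the two adjacent pieces have the same resting
vector $w$, and $\uP(q)$ is obtained from $w$ by repeating $w_j$. Hence
$S_j(\uP(q))/q=\phi_j(w)$, and so the upper limit is at least
$\beta_j$.

Now let $v$ be the resting vector of any late piece. If its index is
$\le j$, let $w$ be the resting vector at the next $j$-ascent. Then
$w\ge v$ and $w_i=v_i$ for $i\ge j$. If its index is $>j$, let $w$ be
the resting vector at the preceding $j$-ascent. Then $w\le v$ and
$w_i=v_i$ for $i\le j$. In both cases $\phi_j(v)\le\phi_j(w)$, which
gives the opposite inequality.
\end{proof}

In particular, taking $j=1$ and $j=n$, we find that
\begin{equation}
\label{eq:classical}
 \homega_{n-1}=\liminf\frac{|v|}{v_1}\et\homega_0=\liminf\frac{v_n}{|v|},
\end{equation}
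where $v$ runs through the successive resting vectors.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Condition (C1) is the theorem of Schmidt and Laurent
\cite[Theorem 2.2]{R2016}. By Proposition \ref{prop:rest}, all the
accumulation points of $r^{(m)}/|r^{(m)}|$ lie in $U$, and each $F_j$
contains one of them. This proves (C2). Since
$\limsup P_N/P_1\le\omega_{n-1}$, it also gives $R\le\omega_{n-1}$.

Choose $n$-descents $q\to\infty$ along which $\uP(q)/q$ tends to a
point $x$ with $S_n(x)=\alpha_n$. The piece ending at $q$ has index
$N$, so $(x_1,\dots,x_n)\in U$. As $S_j(x)\ge\alpha_j$ for each $j$,
this proves (C3). Similarly, choose $1$-descents along which $\uP(q)/q$
tends to a point $x$ with $x_1=\alpha_1$. The piece starting at $q$ has
index $1$, so $(x_2,\dots,x_N)\in U$, and (C4) follows.
\end{proof}

The next inequality will show that (C1)--(C4) do not always suffice.

\begin{proposition}
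\label{prop:obstruction}
If $\Omega$ is in the spectrum and $\alpha_{n-1}=(n-1)\alpha_1>0$, then
$\omega_0\ge\homega_0(\homega_{n-1}-n+1)$.
\end{proposition}

\begin{proof}
Let $q\to\infty$ along $(n-1)$-descents with
$S_{n-1}(\uP(q))/q\to\alpha_{n-1}$. The hypothesis gives
$P_{n-1}(q)/P_1(q)\to1$. Let $v$ be the resting vector of the last
piece $I$ of index $1$ before $q$. As $I$ ends at a $1$-ascent, we have
$v_1=P_1(q)$. The piece ending at $q$ has index $\ge n$, so Proposition
\ref{prop:rest} gives $v_{n-1}\le P_{n-1}(q)=(1+o(1))v_1$. By
\eqref{eq:classical}, it follows that
$v_n\ge(\homega_{n-1}-n+1-o(1))v_1$.

Let $x$ be the value of $\uP$ at the end of the last piece of index $N$
before $I$. Then $x_N=v_n$ and $x_n\le v_{n-1}$. By
\eqref{eq:classical} again, $S_n(x)\le(1+o(1))v_1/\homega_0$. We
conclude because $x_N/S_n(x)\le\omega_0+o(1)$.
\end{proof}

\section{Generalized $(n+1)$-systems}
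\label{sec:gen}

A \emph{generalized $N$-system} on an interval is a continuous
piecewise linear map $\uP$ with values in $\cC_N$ and with $|\uP(q)|=q$,
subject to two rules. On each piece, some consecutive components
coincide and increase together, while the others are constant. Their
common value, which we call the \emph{level}, never jumps upwards from
one piece to the next. This is a restatement of
\cite[Definition 4.5]{R2016}.

A \emph{path} is such a map on a compact subinterval of $(0,\infty)$,
possibly reduced to a point. As it is parametrized by the sum of the
coordinates, it is determined by its image. A path can be dilated by
any positive factor. It can be followed by any path which starts from
its end point at a level not exceeding its final level.

Fix a tuple $\Omega$. We want paths which stay in the two cones
\begin{align*}
 W&=\{x\in\cC_N\,;\ S_j(x)\ge\alpha_j|x|\ \text{ for } j=1,\dots,n\},\\
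 B&=\{x\in\cC_N\,;\ S_j(x)\le\beta_j|x|\ \text{ for } j=1,\dots,n\}.
\end{align*}
We denote the $j$-th inequality defining $W$ by $(W_j)$. For
$v\in\cC_n$ and $h\ge0$, let $v[h]\in\cC_N$ be the point obtained by
inserting $h$ among the coordinates of $v$, and put $v^+=v[v_n]$.

\begin{lemma}
\label{lem:insert}
If $v\in U$, then $v[h]\in B$ for each $h\ge0$. Conversely, if
$v\in\cC_n$ and $v[v_j]\in B$ for each $j$, then $v\in U$.
\end{lemma}

\begin{proof}
We have $S_j(v[h])=S_{j-1}(v)+\min\{h,v_j\}$. So
$S_j(v[h])-\beta_j|v[h]|$ is maximal at $h=v_j$, where it equals
$S_j(v)-\beta_j(|v|+v_j)$.
\end{proof}

Let $x,y\in\cC_N$ with $0\ne x\le y$. The \emph{cascade} from $x$ to
$y$ is the path which raises $x_N$ to $y_N$, then $x_n$ to $y_n$, and
so on down to the first coordinate. If the union of the non-degenerate
intervals $[x_i,y_i]$ is an interval or is empty, we also have the
\emph{sweep} from $x$ to $y$. This is the path whose point at level $h$
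has coordinates $\min\{y_i,\max\{x_i,h\}\}$. For example,
$h\mapsto v[h]$ is a sweep. Particular sweeps and cascades occur in the
constructions of \cite[\S5]{R2016} and \cite{Ma2018b}.

\begin{lemma}
\label{lem:convex}
A cascade with both ends in $B$ lies in $B$. A sweep with both ends in
$W$ lies in $W$.
\end{lemma}

\begin{proof}
Along a cascade, $S_j$ has slope $0$ and then slope $1$, so it is a
convex function of $q$. Along a sweep, the moving indices at level $h$
are those with $x_i<h<y_i$. They form a set $\{r,\dots,s\}$ where $r$
and $s$ are non-decreasing in $h$. The slope of $S_j$ is the proportion
of them which are $\le j$. It is non-increasing, so $S_j$ is concave.
\end{proof}

Let $v,w\in U$ have positive coordinates. A \emph{link} from $v$ to $w$
is a path in $W\cap B$ from $v^+$ to a positive multiple of $w^+$,
which either is reduced to a point or ends at the level of its largest
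coordinate. We write $v\to w$ if there is one. Links can be dilated and
concatenated. So this relation is transitive and depends only on the
rays spanned by $v$ and $w$.

Suppose now that, for some $k$ with $0\le k<n$, we have
\[
 w_i=v_i\quad(1\le i\le k)\et w_i\ge v_{i+1}\quad(k<i\le n),
\]
where $v_{n+1}$ stands for $v_n$. The \emph{$k$-step} from $v$ to $w$
is the cascade from $v^+$ to
\[
 w[v_{k+1}]=(v_1,\dots,v_{k+1},w_{k+1},\dots,w_n),
\]
followed by the sweep $w[h]$, $v_{k+1}\le h\le w_n$. It lies in $B$ by
the two lemmas, so \emph{it is a link as soon as it lies in $W$}. Each
of its points $y$ satisfies $v^+\le y\le w^+$. Moreover, a $0$-step
passes through all the points $w[w_j]$. Hence it meets the hyperplane
$S_j(x)=\beta_j|x|$ whenever $w\in F_j$.

\section{Two families of generalized $(n+1)$-systems}
\label{sec:fam}

This section proves the following statement.

\begin{proposition}
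\label{prop:loop}
Suppose that $\Omega$ satisfies the hypotheses of Theorem
\ref{thm:main} {\rm(ii)} and that $\alpha_1>0$. Then there are a point
$g\in U$ with positive coordinates and a link from $g$ to $g$ which
meets each of the $2n$ hyperplanes
\[
 S_j(x)=\alpha_j|x|,\qquad S_j(x)=\beta_j|x|\qquad(1\le j\le n).
\]
\end{proposition}

By concatenation, it is enough to find, for each hyperplane, a link
from $g$ to $g$ which meets it. We distinguish two cases according to
the size of $R$. The symbol $c^{[k]}$ stands for $k$ consecutive
coordinates equal to $c$.

\begin{proof}[Proof when $R\le1+1/(2n)$]
Put $\delta=n(R-1)\le1/2$ and $K=1+2\delta\ge R$. We first show that,
for $x\in\cC_N$,
\begin{equation}
\label{eq:K}
 x_N\ge Kx_1\ \Longrightarrow\ x\in B
 \et
 x_N\le K^2x_1\ \Longrightarrow\ x\in W.
\end{equation}
Suppose that $S_j(x)\ge\beta_j|x|$ for some $j$. Let $A$ be the mean of
$x_1,\dots,x_j$ and $A'$ the mean of the other coordinates. We have
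$\beta_j=S_j(y)/|y|$ for a point $y=v[v_j]$ with $y_N\le Ry_1$, and
therefore $A'\le RA$. Thus
\[
 x_N-x_1\le(N-j)(A'-x_j)+j(x_j-A)\le n(A'-A)\le\delta x_N,
\]
so $x_N\le x_1/(1-\delta)\le Kx_1$. Since $B$ is closed, this gives the
first implication. Next, $K^2-1\le6n(R-1)$, so \eqref{eq:range} yields
$\omega_0\ge1/n+K^2-1$. With (C1), we get
\begin{equation}
\label{eq:K2}
 n\omega_0\ge K^2\et
 \frac{\alpha_j}j\le\frac{\alpha_n}n\le\frac1{1+nK^2},
\end{equation}
and the second implication follows.

Let $\cV$ be the set of $v\in U$ with $0<v_n\le Kv_1$. By \eqref{eq:K}
and Lemma \ref{lem:insert}, it contains each non-zero $v\in\cC_n$ with
$v_n=Kv_1$. If $v,w\in\cV$ are scaled so that $w_1=v_n$, the $0$-step
from $v$ to $w$ lies in $W$ by \eqref{eq:K}. So any two points of $\cV$
are linked. Take any $g\in\cV$. As $\cV$ meets each $F_j$, this settles
the hyperplanes $S_j(x)=\beta_j|x|$.

Let $v^*$ and $v^{**}$ be the vectors given by (C3) and (C4). We may
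assume that they lie in $\cV$. Indeed, if one of them has $v_n>Kv_1$,
we move it along the segment towards the constant vector with the same
sum until $v_n=Kv_1$, and this decreases no $S_j$. For $1\le k\le n$,
define
\[
 x=\begin{cases}
 (\alpha_1,v^{**})&\text{if }k=1,\\
 (c^{[k]},d^{[N-k]})\quad\text{with }c=\dfrac{\alpha_k}k,\
   d=\dfrac{1-\alpha_k}{N-k}&\text{if }1<k<n,\\
 (v^*,1-\alpha_n)&\text{if }k=n.
 \end{cases}
\]
Then $x_{k+1}\ge Kx_k$, because \eqref{eq:K2} gives respectively
\[
 v_1^{**}\ge\frac{1-\alpha_1}{nK}\ge K\alpha_1,\qquad d\ge K^2c,\qquad
 1-\alpha_n\ge\frac{K^2\alpha_n}n\ge Kv_n^*.
\]
Moreover $|x|=1$ and $S_k(x)=\alpha_k$, and $x\in W$ by (C4), (C1) and
(C3) respectively. It remains to pass through $x$ by a link between two
points $v,w$ of $\cV$. We use the sweep from $v^+$ to $x$ followed by
the sweep from $x$ to $w^+$, where
\[
 v=\begin{cases}(x_1^{[k]},(Kx_1)^{[n-k]})&\text{if }k<n,\\
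   v^*&\text{if }k=n,\end{cases}
 \qquad
 w=\begin{cases}v^{**}&\text{if }k=1,\\
   ((x_N/K)^{[k-1]},x_N^{[N-k]})&\text{if }k>1.\end{cases}
\]
Both sweeps are defined since $x_{k+1}\ge Kx_k$, and each ends at the
level $x_N$ unless it is a point. They lie in $W$ by Lemma
\ref{lem:convex}. Each of their points $y$ either satisfies
$y_N\ge Ky_1$ or has the form $v^*[h]$ or $v^{**}[h]$. So they also lie
in $B$.
\end{proof}

For the rest of the section, we assume that $R>1+1/(2n)$. Then
$R<2N(R-1)$, and so $\omega_0\ge2N^3R$. We define
\[
 g=\Big(\frac{\beta_1}1,\frac{\beta_2}2,\dots,\frac{\beta_{n-1}}{n-1},1\Big)
 \et \eta=2N^2\alpha_n.
\]

\begin{lemma}
\label{lem:g}
We have $g\in\cC_n$ and
\begin{equation}
\label{eq:eta}
 \eta<\frac1{NR}\le g_1,\qquad N\alpha_j\le\eta g_j\quad(1\le j\le n).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] a point $v\in\cC_n$ with $v\le v_ng$ belongs to $U$;
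\item[(b)] a point $y\in\cC_N$ with $y_j\ge\eta g_jy_N$ satisfies $(W_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C2) and Lemma \ref{lem:insert}, $\beta_j$ is the maximum of
$S_j(x)/|x|$ on $B\setminus\{0\}$. Since $S_j(x)/j$ is non-decreasing
in $j$, so is $\beta_j/j$, and thus $g\in\cC_n$. A point of $F_1$ with
$0<v_n\le Rv_1$ shows that $g_1\ge1/(NR)$, while $\eta<1/(NR)$ because
$\alpha_n<1/\omega_0$. For $j<n$, the vector $v$ of (C3) gives
$\alpha_j\le S_j(v)\le2\beta_j\alpha_n\le\eta g_j/N$. The case $j=n$ is
clear. This proves \eqref{eq:eta}, and (b) follows from
$\alpha_j|y|\le N\alpha_jy_N$.

In (a), we have $S_j(v)\le jv_j\le\beta_j|v|$ for $j<n$, which gives
the first $n-1$ inequalities defining $U$. For $v\ne0$, the last one is
a lower bound for $v_n/|v|$. It holds for a non-zero point $w$ of
$F_{n-1}$, and hence for $v$, because
$S_{n-1}(v)/|v|\le\beta_{n-1}\le S_{n-1}(w)/|w|$.
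\end{proof}

\begin{lemma}
\label{lem:reach}
Let $v\in U$ with $v_1>0$ and $v_n=1$.
\begin{itemize}
\item[(a)] If $v_i\ge\eta g_{i+1}$ for each $i<n$, then the $0$-step
from $\eta g$ to $v$ is a link.
\item[(b)] If $v_1\ge\eta$, then $v\to g$.
\item[(c)] Let $1\le k<n$. If $v_1=\dots=v_k$, if $v_{k+1}\ge g_{k+1}$
and if $v^+$ satisfies $(W_1),\dots,(W_k)$, then $g\to v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each point $y$ of the step has $y_j\ge\eta g_j$ and $y_N\le1$, so
Lemma \ref{lem:g} (b) applies.

(b) Use the $0$-step from $v$ to $\lambda g$, where
$\lambda=\max_{1\le i\le n}v_{i+1}/g_i$. By Lemma \ref{lem:g} (b), it
suffices to check that $\eta v_{i+1}g_j\le v_jg_i$ for all $i$ and $j$.
If $j\le i$, this follows from $\eta v_{i+1}\le v_j$ and $g_j\le g_i$.
If $j>i$, it follows from $v_{i+1}\le v_j$ and $\eta g_j\le g_i$.

(c) Put $\epsilon=v_1$ and $\mu=\eta g_{k+1}/g_1$, so that
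$\eta\le\mu<g_{k+1}\le1$. If $\epsilon\ge\eta g_{k+1}$, then (a)
applies. Otherwise $\epsilon<\mu g_1$, and
\[
 w=(\epsilon^{[k]},\mu g_{k+1},\dots,\mu g_n)
\]
lies in $U$ by Lemma \ref{lem:g} (a). As $w_n=\mu\le v_{k+1}$, there is
a $k$-step from $w$ to $v$. It satisfies $(W_j)$ for $j>k$ by Lemma
\ref{lem:g} (b). It also does for $j\le k$, since $S_j$ is constant
along it and $(W_j)$ holds at its end. Thus $w\to v$, and $w/\mu$
satisfies the hypotheses of (c) with $\epsilon/\mu$ in place of
$\epsilon$. Since $\mu<1$, finitely many repetitions bring us to the
case $\epsilon\ge\eta g_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loop} when $R>1+1/(2n)$]
Each $F_j$ contains a point $v$ with $v_n=1$ and $v_1\ge1/R>\eta$. So
parts (a) and (b) of Lemma \ref{lem:reach} settle the hyperplanes
$S_j(x)=\beta_j|x|$.

\smallskip
\emph{The hyperplane $S_k(x)=\alpha_k|x|$ for $k<n$.} It contains
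\[
 x=(\epsilon^{[k]},g_k,\dots,g_n)\quad\text{where}\quad
 \epsilon=\frac{\alpha_k(g_k+\dots+g_n)}{k(1-\alpha_k)}.
\]
As $1-\alpha_k\ge(N-k)/N$, we have
$0<\epsilon\le N\alpha_k\le\eta g_k\le g_1g_k$. By (C1), the point $x$
satisfies $(W_1),\dots,(W_k)$. By Lemma \ref{lem:g} (a), the cone $U$
contains
\[
 v=(\epsilon^{[k]},g_kg_{k+1},\dots,g_kg_n)\et
 w(t)=(t^{[k-1]},g_k,\dots,g_n)\quad(\epsilon\le t\le g_1).
\]
We have $v^+\le x=w(\epsilon)[\epsilon]$, and the cascade from $v^+$ to
$x$ lies in $B$. It satisfies $(W_j)$ for $j\le k$ because $S_j$ is
constant along it, and for $j>k$ because $v_j\ge\eta g_j$ and $x_N=1$.
In particular, Lemma \ref{lem:reach} (c), applied to $v/g_k$, gives
$g\to v$.

Put $w=w(g_1)$ and continue with the sweep from $x$ to $w^+$, whose
level runs from $\epsilon$ to $1$. Its points have the form $w(t)[h]$,
so they lie in $B$. They lie in $W$ because $x$ does and because $w^+$
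does by Lemma \ref{lem:g} (b). We thus have a link from $v$ to $w$
through $x$. Finally, $w\to g$ by Lemma \ref{lem:reach} (b).

\smallskip
\emph{The hyperplane $S_n(x)=\alpha_n|x|$.} Among the vectors
satisfying (C3), choose $v^*$ with $S_1(v^*)+\dots+S_n(v^*)$ maximal.
Put $v=v^*/v_n^*$ and $M=\omega_0|v|$, so that $v_1>0$ and $M>1/g_1$.
The point $x=v[M]$ is a multiple of $(v^*,1-\alpha_n)$. So it lies in
$W$ and on the hyperplane. It follows that $v[h]\in W\cap B$ for
$1\le h\le M$.

We claim that $g\to v$. Let $k$ be the largest index with $v_k=v_1$. If
$k=n$, Lemma \ref{lem:reach} (a) applies. If $k<n$, then $v$ lies in
$F_k$ or in $F_{k+1}$. Indeed, otherwise we could transfer a small
amount from $v^*_{k+1}$ to $v^*_k$ without leaving $U$, contrary to the
choice of $v^*$. Now $v\in F_j$ implies $v_j\ge g_j$: this is clear for
$j=n$, and follows from $jv_j\ge S_j(v)\ge\beta_j$ for $j<n$. So either
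$v_1\ge g_k>\eta$ or $v_{k+1}\ge g_{k+1}$. The claim follows from part
(a) or part (c) of Lemma \ref{lem:reach}.

Go from $v^+$ to $x$ along $v[h]$, then sweep from $x$ to $w^+$, where
$w=M(g_1^{[n-1]},1)$. This sweep is defined because $g_1M>1$, and it
ends at the level $M$. It lies in $W$ because its ends do. Each of its
points $y$ has $y_{n-1}\le g_1y_N$. So deleting $y_n$ leaves a point of
$U$, and $y\in B$. Again $w\to g$ by Lemma \ref{lem:reach} (b).
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We begin with an observation. Suppose that $R<\infty$, and let
$\tau_1,\dots,\tau_n$ be positive numbers satisfying the conditions of
Corollary \ref{cor:ratios}. Then,
\begin{equation}
\label{eq:small}
 \text{for small $t>0$, the numbers $\alpha_j=t\tau_j$ satisfy
 (C1)--(C4) and \eqref{eq:range}.}
\end{equation}
Indeed, (C3) and the inequalities $\alpha_j/j\le\alpha_{j+1}/(j+1)$ are
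homogeneous. The rest of (C1) and \eqref{eq:range} hold for small $t$.
So does (C4), because $U$ contains a point with positive coordinates.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
If $\omega_0=1/n$, then $R=1$ and $\alpha_j=\beta_j=j/N$ for each $j$.
In that case we take $\uP(q)=(q/N,\dots,q/N)$.

Suppose that $\omega_0>1/n$ and $\alpha_1>0$. A point of $F_n$ with
$0<v_n\le Rv_1$ gives $\homega_0=v_n/|v|\le R/n<\omega_0$, so
$\alpha_n\ne\beta_n$. Hence the link of Proposition \ref{prop:loop} is
not a point, and it joins $g^+$ to $\lambda g^+$ for some $\lambda>1$.
Its dilates by the powers of $\lambda$ fit together into a proper
generalized $N$-system with $\uP(\lambda q)=\lambda\uP(q)$. This system
stays in $W\cap B$ and meets each of the $2n$ hyperplanes at
arbitrarily large values of $q$. So it satisfies \eqref{eq:limits}, and
Theorem \ref{thm:Roy} applies.

Suppose finally that $\alpha_1=0$. Choose $w\in U$ with $w_1>0$ and
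$|w|=1$. By \eqref{eq:small} with $\tau_j=S_j(w)$, the hypotheses have
a solution $(\alpha_1',\dots,\alpha_n')$ with positive coordinates and
the same uniform exponents. Since the solutions form a convex set,
$\Omega$ is a limit of tuples already treated. We conclude because the
spectrum is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $n\ge3$ and $r>1$. Put $w=(1,r,\dots,r)\in\cC_n$, $a=|w|$ and
$D=1+ar$. For small $\epsilon>0$, define $\Omega$ by
\[
 \beta_j=\phi_j(w)\quad(1\le j\le n),\qquad
 \alpha_j=\frac jD\quad(1\le j<n),\qquad \alpha_n=\frac{a+\epsilon}D.
\]
Then $w$ lies in each $F_j$, and we have $\homega_{n-1}=a$ and
$\homega_0=r/a$. Each $v\in F_1$ has $|v|=av_1$, hence $v_n\ge rv_1$.
So $R=r$.

At $\epsilon=0$, we would have $\omega_0=r(a-n+1)/a>r/n$. Thus, for
small $\epsilon>0$,
\begin{equation}
\label{eq:window}
 \frac1n+\frac{R-1}n<\omega_0<\homega_0(\homega_{n-1}-n+1).
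\end{equation}
In (C1), the only inequality which is not immediate is
$(1-\alpha_{n-1})/2\le1-\alpha_n$. It reads
$(n-1)(r-1)+2\epsilon\le a(r-1)$, and so it holds. Condition (C3) holds
with $v=\alpha_nw/a$. Condition (C4) holds with $v=rw/D$, because
$r(1+(n-2)r)>(n-1)r=a-1$ for $n\ge3$. However, $\Omega$ is not in the
spectrum, by \eqref{eq:window} and Proposition \ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratios}]
A point with finite exponents has $\bQ$-linearly independent
coordinates. So the conditions are necessary by Theorem \ref{thm:main}
(i). They are sufficient by \eqref{eq:small} and Theorem \ref{thm:main}
(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Suppose that the tuple is in the spectrum. Each $v\in U$ with $|v|=1$
has $v_1\le1/\homega_{n-1}$ and $v_n\ge\homega_0$, with equality on
$F_1$ and on $F_n$ respectively. Applying
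$(n-1)v_1+v_n\le1\le v_1+(n-1)v_n$ on these two faces gives
\eqref{eq:German}. Since $S_j(v)$ is convex in $j$, we also have
$S_j(v)\le\sigma_j$ for $1\le j<n$. So (C3) and (C4) give
$\alpha_j\le\sigma_j\alpha_n$ and
$\alpha_{j+1}-\alpha_1\le\sigma_j(1-\alpha_1)$, which is
\eqref{eq:mixed}.

Conversely, \eqref{eq:German} says that the point
$w=(1/\homega_{n-1},c^{[n-2]},\homega_0)$ whose coordinates add up to
$1$ lies in $\cC_n$. We have $S_j(w)=\sigma_j$ for $j<n$. Put
$\beta_j=\phi_j(w)$ for each $j$. This agrees with the given
$\homega_0$ and $\homega_{n-1}$, and gives
$R\le\homega_0\homega_{n-1}$. Conditions (C2)--(C4) hold with multiples
of $w$, so Theorem \ref{thm:main} (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
If (a) or (b) fails for the exponents of a point, then the vector of
(C3) or of (C4) is non-zero and constant. Since it lies in $U$, we get
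$\beta_j\ge j/N$ for each $j$, and the uniform exponents are minimal.

If both hold, then (C1) gives $\omega_0>1/n$ and, for $j<n$,
\[
 \alpha_{j+1}-\alpha_1<\frac jn(1-\alpha_1),\qquad
 \alpha_j<\frac jn\alpha_n\ \text{ or }\ \alpha_j=\alpha_n=0.
\]
So Theorem \ref{thm:main} (ii) applies with $\beta_j=\phi_j(w)$, for
any non-constant $w\in\cC_n$ close enough to $(1,\dots,1)$. The
resulting point has $\homega_0=w_n/|w|>1/n$.
\end{proof}

\section{Lower bounds for the ordinary exponents}
\label{sec:lower}

We now prove Theorem \ref{thm:lower}. The idea of deriving the
inequalities of \cite{MM2020} from $N$-systems alone, by two dual
arguments, is due to Rivard-Cooke and Roy \cite{RR2025}, following the
thesis of the former. We fix a proper $N$-system $\uP$ satisfying
\eqref{eq:limits}.

\begin{proof}[Proof of \eqref{eq:lower1}]
Choose $a$ with $1<a<\homega_{n-1}$ and $t$ with $at>\omega_{n-1}$. Put
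$G_j=1+t+\dots+t^{j-1}$. We show by induction on $j=1,\dots,n$ that the
resting vector $v$ of each late enough piece $I$ of index $1$ satisfies
\begin{equation}
\label{eq:ind1}
 S_j(v)\le G_j|v|/a.
\end{equation}
For $j=1$, this follows from \eqref{eq:classical}. Let $j\ge2$. We may
assume that $G_j<a$, so that $\gamma=(G_j-1)/(a-1)<1$.

Let $J$ be the first piece of index $>j$ after $I$. Let $w$ be the
resting vector of the last piece of index $1$ before $J$. Then $w\ge v$
and $w_i=v_i$ for $i\ge j$. At the start of the first piece of index
$1$ after $J$, the value of $\uP$ is $x=(w_1,z)$, where $z$ is the
resting vector of that piece. So $|z|\le atw_1$. Applying Proposition
\ref{prop:rest} to $J$ shows that $x_i\ge w_i$ for $i\le j$. By the
induction hypothesis and the case $j=1$, we get
\[
 w_2+\dots+w_j\le S_{j-1}(z)\le tG_{j-1}w_1=(G_j-1)w_1
 \le\gamma(w_2+\dots+w_n).
\]
Since $\gamma<1$, the inequality between the outer terms persists when
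$w$ is replaced by $v$. Hence
$S_j(v)\le\gamma|v|+(1-\gamma)v_1\le G_j|v|/a$, which is
\eqref{eq:ind1}.

Along $1$-descents with $P_1(q)/q\to\alpha_1$, we deduce that
$\alpha_{j+1}\le\alpha_1+(1-\alpha_1)G_j/a$. Letting
$a\to\homega_{n-1}$ and $t\to\rho$ gives \eqref{eq:lower1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower2}]
Choose $b>1/\homega_0\ge1$ and $t>0$ with $bt<1/\omega_0$, and define
$G_j$ as above. Let $T_j$ denote the sum of the last $j$ coordinates.
We show that the resting vector $v$ of each late enough piece $I$ of
index $N$ satisfies $T_j(v)\ge G_j|v|/b$ for $j=1,\dots,n$. For $j=1$,
this follows from \eqref{eq:classical}. Let $j\ge2$ and
$\gamma=(G_j-1)/(b-1)$.

Let $J$ be the last piece of index $\le N-j$ before $I$. Let $w$ be the
resting vector of the first piece of index $N$ after $J$. Then $w\le v$
and $w_i=v_i$ for $i\le N-j$. At the end of the last piece of index $N$
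before $J$, the value of $\uP$ is $x=(z,w_n)$, where $z$ is the resting
vector of that piece. So $|z|\ge btw_n$. Applying Proposition
\ref{prop:rest} to $J$ shows that $x_{i+1}\le w_i$ for $i\ge N-j$. Thus
\[
 w_{N-j}+\dots+w_{n-1}\ge T_{j-1}(z)\ge(G_j-1)w_n
 \ge\gamma(w_1+\dots+w_{n-1}).
\]
This forces $\gamma\le1$, so the inequality between the outer terms
also holds for $v$. Hence
$T_j(v)\ge\gamma|v|+(1-\gamma)v_n\ge G_j|v|/b$.

Along $n$-descents with $S_n(\uP(q))/q\to\alpha_n$, we deduce that
$1-\alpha_{n-j}\ge1-\alpha_n+\alpha_nG_j/b$. We conclude by letting
$b\to1/\homega_0$ and $t\to\theta$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:lower}]
In case (i), the number $c$ exists because
\[
 1+n\rho\le1+\omega_{n-1}\le1+\rho+\dots+\rho^n.
\]
Choose $k\in\{1,\dots,n\}$ such that $x_i=\rho^{i-1}$ for $i\le k$ and
$x_i=c$ for $i>k$. Then $\alpha_j\le S_j(x)/|x|$ for each $j$. This
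follows from \eqref{eq:lower1} for $j\le k$, and from
\[
 \frac{1-\alpha_j}{N-j}\ge\frac{1-\alpha_k}{N-k}\ge\frac c{|x|}
\]
for $j>k$. In case (ii), the number $c$ exists because
\[
 1+\theta+\dots+\theta^n\le1+1/\omega_0\le1+n\theta.
\]
Choose $k\in\{1,\dots,n\}$ such that $x_i=c$ for $i\le k$ and
$x_i=\theta^{N-i}$ for $i>k$. The same bound for $\alpha_j$ follows
from \eqref{eq:lower2} for $j\ge k$, and from
$\alpha_j/j\le\alpha_k/k$ for $j<k$.

It remains to attain these bounds. Put $\lambda=\rho$ in case (i) and
$\lambda=1/\theta$ in case (ii). If $\lambda=1$, then $x$ is constant
and we use $\uP(q)=(q/N,\dots,q/N)$. Otherwise, the sweep from $x$ to
$\lambda x$ is defined, because $x_{i+1}\le\lambda x_i$ for each $i$.
Its dilates by the powers of $\lambda$ form a proper generalized
$N$-system. Since $S_j$ is concave along a sweep, this system has
$\alpha_j=S_j(x)/|x|$ for each $j$.

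In case (i), we have $x_2=\rho$, so $P_1(q)/q$ is maximal at the point
$(\rho,x_2,\dots,x_N)$. The last uniform exponent of the system is
therefore $\omega_{n-1}/\rho=\homega_{n-1}$. In case (ii), we have
$x_n=\theta$, so $P_N(q)/q$ is minimal at a multiple of
$(x_1,\dots,x_n,\theta)$. The first uniform exponent is therefore
$\theta\omega_0=\homega_0$. Theorem \ref{thm:Roy} completes the proof.
\end{proof}

\end{document}
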